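\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\G}[2]{G_{#1,#2}}
\newcommand{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\bk}{\mathbf k}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\rk}{rk}

\title{Two-point concentration of the $t$-improper chromatic number of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A colouring is $t$-improper if each vertex has at most $t$ neighbours of its own colour. For constant $p$, Kang and McDiarmid found the $t$-improper chromatic number of $\G{n}{p}$ up to a factor $1+o(1)$. We show that, once $t\ge(\ln n)^C$, it is concentrated on two consecutive values given by the first moment threshold, and that for most $n$ it equals this threshold. We also find its asymptotic value in sparse random graphs, which answers a question of the same authors.
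\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the precise value of the $t$-improper chromatic number of the Erd\H os--R\'enyi random graph $\G{n}{p}$. Call a set of vertices \emph{$t$-dependent} if each of its members has at most $t$ neighbours in it. A \emph{$t$-improper colouring} of a graph $G$ is a partition of its vertices into $t$-dependent classes, and $\chi^t(G)$ is the least possible number of classes. Thus $\chi^0=\chi$. We write $q=1-p$, and a.a.s.\ means with probability tending to $1$ as $n\to\infty$.

The asymptotic value of $\chi(\G{n}{p})$ is due to Bollob\'as~\cite{Bol88} for fixed $p$ and to {\L}uczak~\cite{Luc91} for sparse graphs. Kang and McDiarmid~\cite{KM10} proved that, for fixed $p$ and $t=o(n)$, a.a.s.\ $\chi^t(\G{n}{p})\sim n/(\kappa_p(t/\ln n)\ln n)$, where $\kappa_p$ is an explicit function. For $t\gg\ln n$ this reads $\chi^t\sim np/t$. For fixed $t$, Fountoulakis, Kang and McDiarmid~\cite{FKM10} located $n/\chi^t$ to within an additive constant. More is known when $t=0$: Heckel~\cite{Hec18} found $n/\chi$ to within $o(1)$, and Heckel and Panagiotou~\cite{HP} related $\chi$ closely to a first moment threshold. However, $\chi(\G{n}{p})$ has no exact formula, since it is not concentrated on intervals of length $n^c$ for any $c<1/2$, by work of Heckel~\cite{Hec21} and of Heckel and Riordan~\cite{HR23}. We show that this obstruction disappears when $t$ grows polylogarithmically.

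There are two simple bounds on $\chi^t$. The upper one comes from a theorem of Lov\'asz~\cite{Lov66}.

\begin{proposition}\label{prop:Lov}
Every graph $G$ satisfies $\chi^t(G)\le\lceil(\Delta(G)+1)/(t+1)\rceil$.
\end{proposition}

\noindent
For the lower one, let $E_r(n)$ be the expected number of partitions of $\G{n}{p}$ into exactly $r$ non-empty $t$-dependent sets, and put
\[
r^*(n)=r^*_{p,t}(n)=\min\{r: E_r(n)\ge 1/n\}.
\]
As classes may be split, Markov's inequality gives $\chi^t(\G{n}{p})\ge r^*(n)$ a.a.s. Our main theorem says that this is the truth.

\begin{theorem}\label{thm:dense}
There is an absolute constant $C$ with the following property. Fix $0<p<1$ and $0<\eps<1$, and let $t=t(n)\ge(\ln n)^C$ be an integer. Then a.a.s.
\[
r^*_{p,t}(n)\ \le\ \chi^t(\G{n}{p})\ \le\ r^*_{p,t}(n+\lfloor\eps t\rfloor)\ \le\ r^*_{p,t}(n)+1 .
\]
\end{theorem}

\noindent
For given $t$, the differences $r^*(n+\lfloor\eps t\rfloor)-r^*(n)$ telescope, and $r^*(n)\le\lceil n/(t+1)\rceil$. So if $(\ln 2N)^C\le t\le N$, the theorem gives the exact value of $\chi^t$ for all but $O(\eps N)$ of the integers $n\in[N,2N]$. Proposition~\ref{prop:Lov} is enough to prove the theorem when $t\ge n^{2/3}\ln n$; the substance lies below this range. We also obtain an explicit second-order term.

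\begin{corollary}\label{cor:second}
Fix $0<p<1$. If $(\ln n)^C\le t=o(n)$, then a.a.s.
\[
\chi^t(\G{n}{p})=\frac{np}{t}\left(1-(2+o(1))\sqrt{\frac{q\ln(n/t)}{t}}\right)+O(1).
\]
\end{corollary}

\noindent
In Section~\ref{sec:first} we estimate the first moment and select good class sizes. In Section~\ref{sec:second} we bound the second moment. The bound is too weak to apply directly, so we use it to couple $\G{n}{p}$ with a graph containing a planted colouring. The main point is that the planted colouring is hard to recognise, so few discrepancies of the coupling fall inside its classes. Section~\ref{sec:proof} completes the proof.

Our second result concerns sparse graphs. For $\tau>0$, let $\kappa(\tau)$ be the solution $\kappa>\tau$ of $\kappa-\tau-\tau\ln(\kappa/\tau)=2$, and let $\kappa(0)=2$. This function is continuous, and $\kappa(\tau)\sim\tau$ as $\tau\to\infty$.

\begin{theorem}\label{thm:sparse}
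Suppose $p=o(1)$, $d=np\to\infty$ and $t=o(d)$. Then a.a.s.
\[
\chi^t(\G{n}{p})\sim\frac{d}{\kappa(t/\ln d)\ln d}.
\]
\end{theorem}

\noindent
In~\cite{KM10} this was proved for $t=o(\ln d)$, and the lower bound was proved when $t/\ln d$ converges. It was noted there that the dense argument adapts to $p=n^{-o(1)}$, and tightness for smaller $p$ was left open. The recent paper~\cite{KM26} gives the upper bound $(1+\eps)d/t+d/(\ln d)^2$, and obtains sharp constants for fixed $p$. We prove Theorem~\ref{thm:sparse} in Section~\ref{sec:sparse}.

Several ideas are borrowed. The probability that a random graph has unusually small maximum degree was studied in~\cite{RS00,MWW02}. We need conditional versions, which we obtain by correlation decay, in the manner of~\cite{BGKNT07,Sal13}. Class-size profiles and the removal of edge-count fluctuations appear in~\cite{HP}, transfer from a planted model in~\cite{AC08}, and coupling through relative entropy in~\cite{Mar86}. Strengthening a weak second moment bound by concentration is Frieze's method~\cite{Fri90}; see~\cite{MSS} for a use of this strategy with degree constraints.

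\section{The expected number of $t$-improper colourings}\label{sec:first}

Until the end of Section~\ref{sec:proof}, $p$ may vary within a compact subinterval of $(0,1)$, on which implicit constants may depend. For colourings of $n$ vertices with $r$ classes we put
\[
k=n/r,\qquad L=\ln r,\qquad \sigma=\sqrt{kpq},\qquad z=(pk-t)/\sigma ,
\]
and we always have $k\ge(\ln n)^{C/2}$. We write $\tO(X)$ for a quantity of absolute value at most $X(\ln n)^{O(1)}$. The hidden exponents never depend on $C$. Choosing $C$ last, we may therefore assume that each $\tO(1)$ below is less than $k^{1/1000}$.

We use the inequalities of Hoeffding, Bernstein and Harris freely. We also use Finner's inequality~\cite{Fin92}: if the $g_v\ge0$ are functions of independent variables, and each variable affects at most two of them, then $\Exp\prod_v g_v\le\prod_v(\Exp g_v^2)^{1/2}$.

A partition into $r$ classes has at least $n(k-1)/2$ pairs inside its classes, and in a $t$-improper colouring at most $nt/2$ of them are edges. By Hoeffding's inequality, $E_r(n)\le r^n\exp(-n(p(k-1)-t)_+^2/k)$. Hence
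\begin{equation}\label{eq:crude}
E_r(n)\ge1/n\quad\Longrightarrow\quad pk-t\le2\sqrt{k\ln 2r}.
\end{equation}

For finer estimates, let $\cH(\zeta)=e^{-\zeta^2/2}/\int_\zeta^\infty e^{-x^2/2}dx$ be the normal hazard rate. It is increasing and convex, and $\cH(\zeta)=\zeta+O(1/\zeta)$ as $\zeta\to\infty$. Moreover $1-\cH'(\zeta)$ is the variance of a standard normal variable conditioned to exceed $\zeta$, which is $\Omega(1/(1+\zeta^2))$. Define $u$ and $J$ by
\[
u(z)=\cH(z-u(z)),\qquad J(z)=\int_{-\infty}^z u(y)\,dy .
\]
Then $u>0$, $0<u'<1$, and $u'$ is bounded away from $0$ on $[0,\infty)$. Also $u(z)\le e^{-z^2/2}$ for $z\le0$, and $J(z)=z^2/4+O(\ln z)$ as $z\to\infty$.

An \emph{instance} is a graph $\Gamma$, with degrees $D_v$, together with integer capacities $b_v$. Keep each edge of $\Gamma$ with probability $p$, and let $W(\Gamma,b)$ be the probability that every $v$ then has degree at most $b_v$. Conditional on this event, let $s_v=s_v(\Gamma,b)$ be the probability that $v$ has degree exactly $b_v$, and let $p-x_e\sqrt{pq}$ be the probability that the edge $e$ is kept. Then
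\begin{equation}\label{eq:ident}
W(\Gamma,b-\mathbf 1_v)=(1-s_v)W(\Gamma,b),\qquad \frac{\partial}{\partial p}\ln W(\Gamma,b)=-\sum_e\frac{x_e}{\sqrt{pq}} .
\end{equation}
The following lemma is proved in the appendix. In it, $z$ may be any real number with $z=\tO(1)$.

\begin{lemma}\label{lem:sat}
Put $\theta=2u(z)/\sqrt k$, $\xi_v=pD_v-b_v-z\sigma$ and $\bar\xi=k^{-1}\sum_v|\xi_v|$. Let $e=vw$ be an edge.
\begin{enumerate}
\item[(i)] If $D_v,b_v=\Theta(k)$, then $s_v=O((1+|z|)/\sqrt k+|\xi_v|/k)$. If also $D_w,b_w=\Theta(k)$, then $0\le x_e=O((1+|z|)/\sqrt k+(|\xi_v|+|\xi_w|)/k)$.
\item[(ii)] If the order and all degrees of $\Gamma$ are $k+\tO(\sqrt k)$, and all $\xi_v$ are $\tO(\sqrt k)$, then
\[
s_v=\frac{u(z)}{\sigma}+\tO\Big(\frac{1+|\xi_v|+\bar\xi}{k}\Big),\qquad
x_e=\theta+\tO\Big(\frac{1+|\xi_v|+|\xi_w|+\bar\xi}{k}\Big).
\]
\end{enumerate}
\end{lemma}

Let $P_a=\Pr(\Delta(\G{a}{p})\le t)$ and $z_a=(pa-t)/\sigma$. By Hoeffding's inequality and a union bound,
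\begin{equation}\label{eq:easy}
P_a\ge P_{a+1}\ge1/2\qquad\text{if $a\le2k$ and $z_a\le-\ln n$}.
\end{equation}

\begin{lemma}\label{lem:Pa}
If $z=\tO(1)$ and $a=k+\tO(\sqrt k)$, then
\[
\ln(P_a/P_{a+1})=(t/\sigma)\,u(z_a)+\tO(1)\qquad\text{and}\qquad -\ln P_a=kJ(z_a)+\tO(\sqrt k).
\]
\end{lemma}

\begin{proof}
Let $R_j$ be the mean of $W(K_a,t-\mathbf 1_S)$ over all $j$-sets $S$. Exposing the neighbours of one vertex gives $P_{a+1}=\sum_{j\le t}\Pr(\Bin(a,p)=j)R_j$. By~\eqref{eq:ident}, $1-R_{j+1}/R_j$ is a weighted mean of numbers $s_v(K_a,t-\mathbf 1_S)$. Each of these is $u(z_a)/\sigma+\tO(1/k)$, by Lemma~\ref{lem:sat}(ii) with $z_a$ for $z$. Thus $R_j=P_a\exp(-ju(z_a)/\sigma+\tO(1))$. The term $j=t$ and the binomial moment generating function give matching lower and upper bounds for the sum, proving the first estimate. For the second, sum the first from the point given by~\eqref{eq:easy}, using $z_{a+1}-z_a=p/\sigma$ and $t/p=k+\tO(\sqrt k)$.
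\end{proof}

The \emph{profile} of a partition is the multiset $\bk=\{k_1,\dots,k_r\}$ of its class sizes. If the size $a$ occurs $r_a$ times, there are $N_\bk=n!/(\prod_ik_i!\prod_ar_a!)$ partitions with this profile. The expected number of them that are $t$-improper colourings is $E(\bk)=N_\bk P_\bk$, where $P_\bk=\prod_iP_{k_i}$. Changing one size by one changes $N_\bk$ by a factor $n^{\pm O(1)}$. Call $\bk$ \emph{flat} if every $k_i$ is $k+\tO(1)$; in that case $\ln N_\bk=nL-\tO(r)$.

\begin{lemma}\label{lem:profile}
Suppose $\sqrt k=\tO(r)$ and $E_r(n)=1/n$. Then $1\le z=O(\sqrt L)$, and some flat profile has $\ln E(\bk)\ge-\tO(k)$.
\end{lemma}

\begin{proof}
Note that $L\to\infty$. The upper bound on $z$ is~\eqref{eq:crude}. If $z<1$, Harris's inequality gives $P_{\lceil k\rceil}\ge e^{-O(k)}$, and the equitable profile contradicts $E_r(n)=1/n$.

Choose $\bk$ to maximise $(n+1)^{2\max\bk}E(\bk)$. At most $(n+1)^a$ profiles have maximum $a$, so the maximised value is at least $E_r(n)$. It remains to show that $\bk$ is flat.

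Write $\max\bk=a=\lceil k\rceil+y$. Move $y$ vertices out of a largest class, one at a time, each to a currently smallest class. By Lemma~\ref{lem:Pa} and~\eqref{eq:easy}, the receiving classes and the combinatorial factors lower the logarithm of the objective by $\tO(y\sqrt k)$. The large class raises it by $\ln(P_{\lceil k\rceil}/P_a)\ge p^2y^2-\tO(k)$, by Hoeffding's inequality for the number of edges. Hence $y=\tO(\sqrt k)$.

Now let $a'=\min\bk$, and suppose $a'\le a-2$. Moving a single vertex shows that
\[
\ln(P_{a-1}/P_a)\le\ln(P_{a'}/P_{a'+1})+O(\ln n).
\]
The left side is $\Omega(\sqrt k)$, so $z_{a'}>-\ln n$ by~\eqref{eq:easy}. Lemma~\ref{lem:Pa} then gives $u(z_{a-1})-u(z_{a'})=\tO(k^{-1/2})$. As $z_{a-1}\ge1/2$ and $u'$ is bounded below on $[0,\infty)$, we get $a-a'=\tO(1)$.
\end{proof}

\section{A second moment calculation}\label{sec:second}

Throughout this section we assume that
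\begin{equation}\label{eq:hyp}
\sqrt k=\tO(r),\qquad 0\le z=\tO(1),\qquad \bk\text{ is flat},\qquad \ln E(\bk)=k^{1.4}.
\end{equation}
Since $k^{1.4}=o(n)$, Lemma~\ref{lem:Pa} gives $J(z)=L+o(1)$, and so
\begin{equation}\label{eq:z}
z^2=4L+O(\ln L),\qquad P_{k_i}=r^{-k}e^{o(k)} .
\end{equation}
Our aim is the following lemma.

\begin{lemma}\label{lem:almost}
Let $0<p^-\le p-2k^{-0.02}/r$. Then a.a.s.\ $\G{n}{p^-}$ has a $t$-improper colouring with $r$ classes after the deletion of at most $k^{0.9}(1+k/r)$ edges.
\end{lemma}

Let $\cA$ and $\cB$ be independent uniformly random partitions with profile $\bk$. Let $I_\cA$ indicate that $\cA$ is a $t$-improper colouring of $\G{n}{p}$. Let $F=F(\cA,\cB)$ be the set of pairs of vertices that lie inside a class of both partitions. Put
\[
m=(1+k/r)(\ln n)^2=\tO(\sqrt k),\qquad \gamma=k^{-3/4}m^{-1/4},\qquad \Lambda=\sqrt{km}\,(\ln n)^{B_0},
\]
where $B_0$ is a sufficiently large absolute constant. Then $\gamma m$, $\gamma\Lambda$, $\Lambda/k$ and $\theta^2/\gamma$ all tend to $0$.

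\begin{lemma}\label{lem:second}
We have
\[
\frac{\Exp[I_\cA I_\cB]}{P_\bk^2}\le e^{\theta^2k^2/2+\Lambda}\qquad\text{and}\qquad
\frac{\Exp[I_\cA I_\cB;\ |F|>k^2/2+4\Lambda/\gamma]}{P_\bk^2}\le e^{\theta^2k^2/2-\Lambda}.
\]
\end{lemma}

\noindent
The term $\theta^2k^2/2$ reflects fluctuations in the number of edges. We first deduce Lemma~\ref{lem:almost}, cancelling this term by a small change of edge probability.

\begin{proof}[Proof of Lemma~\ref{lem:almost}]
Let $\delta=\theta\sqrt{pq}/r=\tO(k^{-1/2}/r)$ and $p_1=p-\delta$. Define $p_0$ so that the odds $p_0/q_0$, $p_1/q_1$, $p/q$ form a geometric progression. Then $p_0=p_1-\delta+O(\delta^2)$, and so $p_0-p^-\ge k^{-0.02}/r$.

Given $\cA$, let $G'$ be $\G{n}{p_1}$ conditioned on $\cA$ being a $t$-improper colouring. Let $Y_\cA$ be the density of this law with respect to $\G{n}{p_0}$, and let $Y$ be the average of $Y_\cA$ over $\cA$. For fixed partitions, the choice of $p_0$ gives
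\[
\Exp_{p_0}[Y_\cA Y_\cB]=\Big(1+\frac{(p_1-p_0)^2}{p_0q_0}\Big)^{\binom n2}\Big(\frac{P_\bk(p)}{P_\bk(p_1)}\Big)^2\,\frac{\Exp_p[I_\cA I_\cB]}{P_\bk(p)^2}.
\]
The logarithm of the first factor is $\theta^2k^2/2+\tO(1)$. As the edge probability ranges over $[p_1,p]$, $z$ changes by $\tO(k^{-1/2})$ and $\theta$ by $\tO(1/k)$. So by~\eqref{eq:ident} and Lemma~\ref{lem:sat}(ii), the logarithm of the second factor is
\[
-2\delta\sum_i\binom{k_i}2\frac{\theta+\tO(1/k)}{\sqrt{pq}}=-\theta^2k^2+\tO(\sqrt k).
\]
Let $\mathcal E$ be the event $|F|>k^2/2+4\Lambda/\gamma$. Lemma~\ref{lem:second} now yields
\begin{equation}\label{eq:Y}
\Exp_{p_0}Y^2\le e^{2\Lambda},\qquad \Exp_{p_0}[Y_\cA Y_\cB;\mathcal E]\le e^{-\Lambda/2}.
\end{equation}

Expose the pairs of $G'$ in a fixed order. Conditional on the pairs before $e$, but not on $\cA$, let $p_e$ be the probability that $e\in G'$, and let $\pi_e$ be the probability that $e$ lies inside a class of $\cA$. By Jensen's inequality, the relative entropy of $G'$ with respect to $\G{n}{p_0}$ is at most $\ln\Exp_{p_0}Y^2$. The chain rule and Pinsker's inequality therefore give
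\begin{equation}\label{eq:pe}
\sum_e\Exp(p_e-p_0)^2\le\Lambda .
\end{equation}

Next let $\cA'$ be a conditionally independent copy of $\cA$ given $G'$. The triple $(\cA,\cA',G')$ has density $Y_\cA Y_{\cA'}/Y$ with respect to two independent uniform partitions and $\G{n}{p_0}$. The event $Y(G')\le e^{-\Lambda/4}$ has probability at most $e^{-\Lambda/4}$. So by~\eqref{eq:Y}, the pair $(\cA,\cA')$ satisfies $\mathcal E$ with probability at most $2e^{-\Lambda/4}=o(n^{-2})$. By Jensen's inequality again,
\[
\sum_e\Exp\pi_e^2\le\sum_e\Exp\big[\Pr(e\text{ lies inside a class of }\cA\mid G')^2\big]=\Exp|F(\cA,\cA')|\le k^2/2+5\Lambda/\gamma .
\]
Every $\pi_e$ has the same mean $\pi=(1+\tO(1/k))/r$, and $\binom n2\pi^2=k^2/2+\tO(k)$. Hence
\begin{equation}\label{eq:pi}
\sum_e\Exp(\pi_e-\pi)^2=O(\Lambda/\gamma).
\end{equation}

Given $(\cA,G')$, choose $U_e$ independently and uniformly from $[0,p_e]$ if $e\in G'$, and from $(p_e,1]$ otherwise. Unconditionally the $U_e$ are independent and uniform on $[0,1]$, so $G=\{e:U_e\le p^-\}$ is distributed as $\G{n}{p^-}$. It suffices to delete the edges of $G\setminus G'$ that lie inside classes of $\cA$. Given the earlier pairs of $G'$, the pair $e$ is such an edge with probability at most $\pi_e(p^--p_e)_+/q$. Now $(p^--p_e)_+$ is at most $|p_e-p_0|$, and also at most $rk^{0.02}(p_e-p_0)^2$. Write $\pi_e\le\pi+|\pi_e-\pi|$ and use \eqref{eq:pe}, \eqref{eq:pi} and the Cauchy--Schwarz inequality. The expected number of deleted edges is then
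\[
O\big(k^{0.02}\Lambda+\Lambda\gamma^{-1/2}\big)=\tO(k^{7/8}m^{5/8}).
\]
Markov's inequality finishes the proof.
\end{proof}

To prove Lemma~\ref{lem:second}, we reduce it to single classes. Suppose that a set $A$ is divided into \emph{cells}. Let $G$ and $G'$ be two copies of $\G{|A|}{p}$ on $A$ that agree on the pairs inside cells and are otherwise independent. Put
\[
\Psi=\Pr(\Delta(G)\le t,\ \Delta(G')\le t)/P_{|A|}^2=\Exp\varphi^2,
\]
where $\varphi=\Pr(\Delta(G)\le t\mid\text{the pairs inside cells})/P_{|A|}$. Let $\Psi_i$ be this quantity for the class $A_i$ of $\cA$, divided into cells by $\cB$. The indicators $I_\cA$ and $I_\cB$ are independent given the partitions and the edges in $F$. So the Cauchy--Schwarz inequality and symmetry give
\begin{equation}\label{eq:CS}
\Exp[I_\cA I_\cB;\mathcal E]\le P_\bk^2\,\Exp\Big[\prod_i\Psi_i;\mathcal E\Big]
\end{equation}
for every event $\mathcal E$ that is determined by $F$. This inequality does not require~\eqref{eq:hyp}.

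Call a cell \emph{large} if it has more than $m$ vertices, and \emph{small} otherwise. Given a small constant $c>0$, call $A$ \emph{light} if its largest cell has at most $ck$ vertices, \emph{heavy} if that cell has at least $(1-c)k$ vertices, and \emph{intermediate} otherwise. The next lemma is also proved in the appendix.

\begin{lemma}\label{lem:class}
There is a constant $B$ such that, for each sufficiently small $c>0$ and some $c'=c'(c)>0$, the following hold when $|A|=k+\tO(1)$.
\begin{enumerate}
\item[(i)] If $A$ is light and its small cells contain $f$ pairs, then $\Psi\le e^{\theta'f}\prod_Se^{BL|S|^2/k}$. Here $S$ runs over the large cells, and $\theta'=\theta^2+\tO(\sqrt{m/k^3})$.
\item[(ii)] If $A$ is intermediate and $U$ is the union of the cells of size at least $k/L$, then $\Psi\le r^{|U|-c'k}$.
\item[(iii)] If $A$ is heavy, with $s$ vertices outside its largest cell, then $\Psi P_{|A|}\le\beta_s$, where the numbers $\beta_s$ satisfy $\sum_{s\le2ck}\binom{|A|}{s}(11r)^s\beta_s\le e^{\tO(k/r)}$.
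\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
Fix $\cA$ and a small constant $c<1/(2B)$. Let $f$ be the total number of pairs in small cells of light classes, and let $M^*$ be the total number of vertices in large cells. Let $\mathcal F$ be the event that at most $r/2$ classes are heavy. We show that, for $\gamma'\in\{0,\gamma\}$,
\begin{align}
\Exp\Big[e^{\gamma'f+M^*/10}\prod_i\Psi_i;\ \mathcal F\Big]&\le e^{(\theta^2+\gamma')k^2/2+\Lambda/2},\label{eq:far}\\
\Exp\Big[\prod_i\Psi_i;\ \mathcal F^c\Big]&\le e^{-k}.\label{eq:near}
\end{align}
These suffice. Indeed, if $M^*<20\Lambda$, then all classes are light and $|F|-f\le400\Lambda^2\le2\Lambda/\gamma$. So $|F|>k^2/2+4\Lambda/\gamma$ forces either $M^*\ge20\Lambda$ or $f>k^2/2+2\Lambda/\gamma$. Both bounds of the lemma now follow from~\eqref{eq:CS}.

\medskip\noindent\emph{Patterns.}
Put $x=\theta'+\gamma'\le2\gamma$ and $x'=x(1+xm)$. For $v$ in a small cell, let $n_v$ be the number of earlier vertices in its cell. Then $e^{xn_v}\le1+x'n_v$. The product of these bounds over a class is at most $\sum_Tx'^{\,e(T)}$, summed over the forests $T$ whose edges lie inside small cells.

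We accordingly define three types of \emph{pattern} $X$ in a class $A_i$, each with a weight $w(X)$.
\begin{itemize}
\item A light pattern is a forest $T$ without isolated vertices, together with sets $S$ of sizes in $(m,ck]$, all vertex-disjoint. Its weight is $x'^{\,e(T)}\prod_Se^{BL|S|^2/k+|S|/10}$.
\item An intermediate pattern is a family of disjoint sets of size at least $k/L$, with union $U$. Its weight is $r^{|U|-c'k}e^{k_i/10}$.
\item A heavy pattern is a single set of size $k_i-s\ge(1-c)k$. Its weight is $\beta_se^{k_i/10}/P_{k_i}$.
\end{itemize}
The trees and sets of $X$ are its \emph{components}. Let $|X|$ be its number of vertices, and let $\rk X$ be $|X|$ minus the number of components. Say that $\cB$ \emph{realises} $X$ if each component lies within a class of $\cB$. By Lemma~\ref{lem:class}, the factor contributed by $A_i$ to~\eqref{eq:far} is at most the total weight of the realised patterns of the same type as $A_i$.

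Let $k^+=\max\bk$ and $\rho=k^+/n=(1+\tO(1/k))/r$. We claim that, for $1\le\omega\le9$,
\begin{equation}\label{eq:gen}
\sum_{X\text{ not heavy}}w(X)\rho^{\rk X}\omega^{|X|}\le\exp\Big(x'\rho\,\omega^2\binom{k_i}2+O(n^{-3})\Big).
\end{equation}
The forests contribute at most $\exp(x'\rho\omega^2\binom{k_i}2)$, since $|T|\le2e(T)$. The single sets of size $\ell\in(m,ck]$ contribute in total at most
\[
r\exp\big(-\ell\,[\ln(r\ell/k)-BL\ell/k-O(1)]\big).
\]
The expression in square brackets is concave in $\ell$, and tends to infinity both at $\ell=m$ and at $\ell=ck$. So the sum over $\ell$ is $O(n^{-3})$, and families of such sets contribute a factor $\exp(O(n^{-3}))$. Finally, there are $e^{O(k\ln L)}$ intermediate patterns, and each contributes at most $r^{-c'k}e^{O(k)}$. This proves~\eqref{eq:gen}. For heavy patterns, \eqref{eq:z} and Lemma~\ref{lem:class}(iii) give
\begin{equation}\label{eq:heavy}
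\sum_{X\text{ heavy}}w(X)\rho^{\rk X}\le e^{(0.1+o(1))k}.
\end{equation}

\medskip\noindent\emph{Proof of~\eqref{eq:far}.}
Choose a pattern $X_i$ in each class, with $g\le r/2$ of them heavy. Let $M=\sum_i|X_i|=M_1+M_2$, where $M_1$ counts the vertices of heavy patterns. Generate $\cB$ by a random bijection from the vertices to $n$ slots grouped according to $\bk$. Writing $(a)_j$ for a falling factorial, the probability that all the $X_i$ are realised is at most
\[
\frac{1}{(n)_M}\prod_{\text{components }S}n\,(k^+-1)_{|S|-1}\ \le\ e^{M^2/n}\,e^{-0.9kg}\prod_i\rho^{\rk X_i}.
\]
Here we used $n^M/(n)_M\le e^{M^2/n}$. We also used that $(k^+-1)_{\ell-1}\le e^{-0.9k}(k^+)^{\ell-1}$ for $\ell\ge(1-c)k$, which holds by Stirling's formula when $c$ is small.

Let $M_0=B'\gamma k^2$, for a large constant $B'$. If $M\le M_0$, then $e^{M^2/n}\le\omega^M$ with $\omega=e^{M_0/n}=1+O(\gamma m)$. The sum over all choices then factorises. By~\eqref{eq:gen} and~\eqref{eq:heavy}, it is at most
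\[
\exp\Big(x'\rho\,\omega^2\sum_i\binom{k_i}2+o(1)\Big)=\exp\big((\theta^2+\gamma')k^2/2+\tO(\sqrt{km})\big),
\]
because $\gamma^2k^2m=\sqrt{km}$.

If $M>M_0$, then $M_1\le0.51n$ gives $M^2/n\le-M_0/10+0.61M_1+2.1M_2$. The heavy patterns of a class now contribute at most $e^{(0.1-0.9+0.61+o(1))k}\le n^{-3}$. So by~\eqref{eq:gen}, these choices contribute at most $\exp(-M_0/10+O(\gamma k^2))\le1$ in total. This proves~\eqref{eq:far}.

\medskip\noindent\emph{Proof of~\eqref{eq:near}.}
The left side equals $E(\bk)^{-1}\sum_\cB\prod_i\Psi_iP_{k_i}$, summed over the partitions $\cB$ in $\mathcal F^c$. By~\eqref{eq:hyp}, it is enough to show that this sum is at most $e^{\tO(k)}$.

Fix the heavy classes and their largest cells. Call all vertices outside these cells \emph{free}. Suppose that $s$ free vertices lie in heavy classes, and that $r'<r/2$ classes are not heavy. The fixed cells lie in distinct classes of $\cB$, which we call \emph{old}; the other $r'$ classes of $\cB$ are \emph{new}. Thus $\cB$ is determined by assigning each free vertex to one of $r$ labels. If $r'=0$, there are at most $r^s$ assignments.

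If $r'\ge1$, give weight $1$ to each new label and weight $y=r'/(10r)$ to each old label. The total weight is at most $1.1r'\le0.55r$. Since $\bk$ is flat, at most $s+\tO(r')$ free vertices receive old labels. So for each admissible assignment, the product of the weights of the labels received is at least $y^se^{-\tO(r')}$. Insert this product, divided by its lower bound, and then sum over all assignments. The sum factorises over the classes of $\cA$. Each free vertex of a heavy class contributes at most $1.1r'/y=11r$. As all label weights are at most $1$, a class that is not heavy contributes at most
\[
e^{\tO(1)}P_{k_i}\sum_{X\text{ not heavy}}w(X)(0.55r)^{k_i-\rk X}\le0.55^ke^{o(k)}\le e^{-k/2},
\]
by~\eqref{eq:z} and by~\eqref{eq:gen} with $\omega=2$.

Finally, sum over the heavy classes and their largest cells. By Lemma~\ref{lem:class}(iii), the total is at most $(e^{\tO(k/r)}+e^{-k/2})^r\le e^{\tO(k)}$, as required.
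\end{proof}

\section{Proof of Theorem~\ref{thm:dense}}\label{sec:proof}

The lower bound was noted in the introduction. Put $n^+=n+\lfloor\eps t\rfloor$. The extra vertices always form a $t$-dependent set, so $E_{r+1}(n^+)\ge E_r(n)$, which gives the last inequality. It remains to show that a.a.s.\ $\chi^t(\G{n}{p})\le r$, where $r=r^*(n^+)$. We may assume that $t<n$. Let $k=n^+/r$, and note that $k\ge t/2$.

Suppose first that $r\le\sqrt k/\ln n$. By~\eqref{eq:crude} we have $t=\Theta(k)$ and
\[
rt\ge pn^+-O(r\sqrt{k\ln n})=pn+p\eps t-o(t).
\]
A.a.s.\ $\Delta(\G{n}{p})\le pn+O(\sqrt{n\ln n})=pn+o(t)$, so Proposition~\ref{prop:Lov} gives the result.

Now suppose that $r>\sqrt k/\ln n$, so that $r\to\infty$. For fixed $\eta>0$, a given equitable partition into $\lceil(1+\eta)n^+p/t\rceil$ classes is a.a.s.\ a $t$-improper colouring. Hence $k\ge(1-o(1))t/p$. Increase $p$ until $E_r(n^+)=1/n^+$. By~\eqref{eq:crude} this changes $p$ by $o(1)$, and by monotonicity it suffices to treat the new value. Lemma~\ref{lem:profile} gives $1\le z=\tO(1)$ and a flat profile with $\ln E(\bk)\ge-\tO(k)$. We alter the profile and the parameters in three steps.

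\begin{enumerate}
\item Discard one class, which lowers $\ln E(\bk)$ by at most $\tO(k)$. Remove $\lceil k^{0.99}\rceil$ vertices from the other classes, as evenly as possible. Each class loses $o(\sqrt k)$ vertices, so by Lemma~\ref{lem:Pa} each removal raises $\ln E(\bk)$ by $\Omega(\sqrt k)$. We obtain a flat profile with $r-1$ classes on $n'=n^+-k-o(k)$ vertices, with $\ln E(\bk)=\Omega(k^{1.49})$.
\item Replace $t$ by $t-h$, where $h=\lfloor k^{0.98}/r\rfloor$, and increase the edge probability by $3k^{-0.02}/r$. By~\eqref{eq:ident} and Lemma~\ref{lem:sat}(i), these changes lower $\ln E(\bk)$ by at most
\[
\tO\big(nhk^{-1/2}+nk\cdot k^{-1/2}\cdot k^{-0.02}/r\big)=\tO(k^{1.48}).
\]
So far $z$ has changed by $o(1)$.
\item Increase the edge probability further, until $\ln E(\bk)=(n'/(r-1))^{1.4}$. By~\eqref{eq:crude}, we still have $0\le z=\tO(1)$.
\end{enumerate}

The new parameters satisfy~\eqref{eq:hyp}, and we apply Lemma~\ref{lem:almost} with $p^-=p$. Note that $n'\le n$. A.a.s.\ the first $n'$ vertices of $\G{n}{p}$ have a $(t-h)$-improper colouring with $r-1$ classes once $O(k^{0.9}(1+k/r))$ edges are ignored. Uncolour every vertex that meets more than $h$ ignored edges. What remains is $t$-improperly coloured. Since $h+1\ge k^{-0.02}(1+k/r)/2$, only $O(k^{0.92})$ vertices have been uncoloured.

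The last $n-n'=k-\eps t+o(k)$ vertices form a set $V_0$ that was fixed in advance. As $pk=t+o(t)$, a.a.s.\ every vertex has at most $t-p\eps t+o(t)$ neighbours in $V_0$. So $V_0$ together with the $o(t)$ uncoloured vertices is $t$-dependent, and serves as the $r$th class. \qed

\begin{proof}[Proof of Corollary~\ref{cor:second}]
Let $r=r^*(n)$. As above, $r\sim np/t\to\infty$, so $L\sim\ln(n/t)$. Using Bernstein's inequality in the derivation of~\eqref{eq:crude} gives $z\le(2+o(1))\sqrt L$ for $r$ classes. For $r-1$ classes we have $z\ge(2-o(1))\sqrt L$, since otherwise Lemma~\ref{lem:Pa} and the equitable profile would give $E_{r-1}(n)\ge1$. In each case $k=(t+z\sigma)/p$ and $\sigma\sim\sqrt{qt}$. Solving for $r$ and applying Theorem~\ref{thm:dense} gives the result.
\end{proof}

\section{Sparse graphs}\label{sec:sparse}

For Theorem~\ref{thm:sparse} a much rougher form of the second moment calculation is enough.

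\begin{lemma}\label{lem:sparse}
Suppose $p=o(1)$, $d=np\to\infty$ and $t/\ln d\to\tau\in(0,\infty)$. Fix $\kappa\in(\tau,\kappa(\tau))$. Then a.a.s.\ all but $o(n)$ vertices of $\G{n}{p}$ can be $t$-improperly coloured with at most $d/(\kappa\ln d)$ colours.
\end{lemma}

\noindent
We derive the theorem first.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Passing to subsequences, assume that $t/\ln d\to\tau\in[0,\infty]$. The case $\tau=0$ is~\cite[Theorem~3]{KM10}. For $\tau<\infty$ and fixed $\kappa>\kappa(\tau)$, the a.a.s.\ bound $\chi^t\ge d/(\kappa\ln d)$ is proved in~\cite[Section~5]{KM10}.

We use three properties that hold a.a.s.
\begin{enumerate}
\item[(a)] For all sets $X,Y$, at most $2p|X||Y|+O(n)$ pairs in $X\times Y$ are adjacent.
\item[(b)] Every set of $s\le n/d^3$ vertices spans at most $2s$ edges.
\item[(c)] For fixed $B$, every set of $s\le Bn/d$ vertices spans at most $s\ln d$ edges.
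\end{enumerate}
Property (a) follows from Bernstein's inequality and a union bound. For (b) and (c), the expected number of $s$-sets spanning at least $as$ edges is at most $[(en/s)(eps/2a)^a]^s$, and the bracket is uniformly $o(1)$ in each case. Fix $\eta>0$.

Let $\tau=\infty$. The expected number of $t$-dependent sets of size $k=\lceil(1+\eta)t/p\rceil$ is at most $(ed)^ke^{-\Omega(kt)}=o(1)$, which gives the lower bound. By Markov's inequality, a.a.s.\ at most $n/d^3$ vertices have degree above $(1+\eta)d$. They can be properly coloured with five colours by (b), and Proposition~\ref{prop:Lov} deals with the rest (compare~\cite{KM26}). Hence $\chi^t\sim d/t$.

Let $0<\tau<\infty$, and let $U$ be the set left uncoloured by Lemma~\ref{lem:sparse}. By (a), only $O(n/d)$ vertices of $U$ have more than $\eta d$ neighbours in $U$. By (c), these can be properly coloured with $O(\ln d)$ colours. By Proposition~\ref{prop:Lov}, the rest of $U$ needs at most $(\eta/\tau+o(1))d/\ln d$ colours. Let $\eta\to0$ and $\kappa\to\kappa(\tau)$.
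\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Put $k=\lceil\kappa\ln d/p\rceil$, $r=\lfloor n/k\rfloor$ and $L=\ln r\sim\ln d$. Let $\mu=(\kappa-\tau-\tau\ln(\kappa/\tau))/2$, so that $0<\mu<1$. We first show that
\begin{equation}\label{eq:Psparse}
P_k\ge r^{-(\mu+o(1))k}.
\end{equation}
Fix a small $\eta>0$ and let $p'=(1-\eta)t/k$. By Harris's inequality, $\Delta(\G{k}{p'})\le t$ with probability at least $e^{-o(k)}$. This graph has fewer than $(1-2\eta)kt/2$ edges with probability $e^{-\Omega(kt)}$. On graphs with at least that many edges, the density of $\G{k}{p}$ relative to $\G{k}{p'}$ is at least $r^{-(\mu+O(\eta)+o(1))k}$. Letting $\eta\to0$ proves~\eqref{eq:Psparse}.

Consider a $k$-set divided into cells, with $\Psi$ and $\varphi$ as in Section~\ref{sec:second}. Let $\omega=\min\{p^{-1/2},L\}$ and $\ell_0=k/(\omega L)$, both of which tend to infinity. Let $U$ be the union of the cells of size at least $\ell_0$. We have $\Psi\le\max\varphi$, and the maximum occurs when no cell contains an edge. Conditioning the cells outside $U$ to contain no edge increases any probability by a factor at most $q^{-k\ell_0}=e^{o(k)}$. The cells in $U$ can be treated in the same way, which gives
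\[
\Psi\le e^{o(k)}q^{-|U|^2/2}\le e^{o(k)}r^{\kappa|U|^2/k}.
\]
Alternatively, as in~\cite{KM10}, we retain only the degree conditions outside $U$. By Finner's inequality and the Chernoff bound, these hold with probability at most
\[
\Pr(\Bin(k-1,p)\le t)^{(k-|U|)/2}\le r^{-(\mu+o(1))(k-|U|)}.
\]
With~\eqref{eq:Psparse} this gives $\Psi\le r^{\mu|U|+o(k)}$. Use the first bound if $|U|\le\mu k/\kappa$, and the second otherwise. In both cases $\Psi\le e^{o(k)}r^{(1-\delta)|U|}$, where $\delta=(1-\mu)/2$.

If the cells are formed by independent uniform labels from $[r]$, then summing over the possible cells in $U$ gives
\[
\Exp\Psi\le e^{o(k)}\exp\Big(\sum_{\ell\ge\ell_0}\binom k\ell r^{1-\delta\ell}\Big)=e^{o(k)},
\]
since $\binom k\ell\le(eL^2)^\ell$ for $\ell\ge\ell_0$. Independent labels on $rk$ vertices form an equitable partition with probability at least $(e\sqrt k)^{-r}=e^{-o(n)}$. Let $Z$ count the partitions of the first $rk$ vertices into $t$-dependent $k$-sets. By~\eqref{eq:CS}, $\Exp Z^2\le e^{o(n)}(\Exp Z)^2$, and so $\Pr(Z>0)\ge e^{-o(n)}$.

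Let $X$ be the least number of vertices whose removal leaves a graph with $\chi^t\le r$. Then $\Pr(X\le k)\ge e^{-o(n)}$, where $k=o(n)$. Changing the edges at one vertex changes $X$ by at most $1$. The Azuma--Hoeffding inequality for vertex exposure now gives $X=o(n)$ a.a.s.
\end{proof}

\section{Concluding remarks}

For fixed $p$ and $t\ge(\ln n)^C$, the first moment determines $\chi^t(\G{n}{p})$ to within one, and usually exactly. Some lower bound on $t$ is necessary, by~\cite{Hec21,HR23}. We have not optimised $C$, and we do not know the growth rate of $t$ at which bounded concentration begins.

Two further questions remain. We do not decide between the two values when $r^*(n+\lfloor\eps t\rfloor)=r^*(n)+1$. This case includes $t=np/x$ for a fixed integer $x\ge2$, where the first moment may well miss the true location of the transition. Also, for $p\to0$ we have only the first-order result, and it would be interesting to have a sparse version of Theorem~\ref{thm:dense}.

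\appendix
\section{Proofs of two technical lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:sat}]
Fix $v$ and write $D=D_v$. We may assume that $b_v\le D$, since otherwise $s_v=0$. Let $R_j$ be the mean of $W(\Gamma-v,b-\mathbf 1_S)$ over all $j$-subsets $S$ of $N(v)$. The conditional probability that $v$ has degree $j\le b_v$ is proportional to $\binom Dj(p/q)^jR_j$. By~\eqref{eq:ident}, for $j<b_v$ the number $1-R_{j+1}/R_j$ is a weighted mean, over $j$-sets $S$, of the averages
\begin{equation}\label{eq:avg}
\frac1{D-j}\sum_{w\in N(v)\setminus S}s_w(\Gamma-v,b-\mathbf 1_S).
\end{equation}
If all the ratios $R_{j+1}/R_j$ were equal to $1-\alpha$, then $s_v$ would equal $h(\alpha)=1/\sum_{i=0}^{b_v}y_i$, where
\[
y_0=1,\qquad \frac{y_i}{y_{i+1}}=(1-\alpha)\Big(1+\frac{pD-b_v+i+p}{(b_v-i)q}\Big).
\]
The probability $s_v$ is increasing in each ratio. So $s_v\le h(0)$, and in the setting of (ii) we have $s_v=h(\alpha)$ for some $\alpha$ between the least and the greatest of the averages~\eqref{eq:avg}.

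When $\alpha=0$, the $y_i$ are bounded below by a constant for $i$ up to a constant multiple of $\min\{\sqrt k,\,k/(pD-b_v)_+\}$. This proves the bound on $s_v$ in (i).

In the setting of (ii), part (i) gives $\alpha=\tO(k^{-1/2})$. Put $\zeta=z+\xi_v/\sigma-\sigma\alpha=\tO(1)$. For $i=\tO(\sqrt k)$ we have
\[
\ln y_i=-\zeta i/\sigma-i^2/(2\sigma^2)+\tO(k^{-1/2}),
\]
and the terms with $i>2(|\zeta|+\ln n)\sigma$ are negligible by log-concavity. Comparing the sum with an integral gives
\begin{equation}\label{eq:rec}
\sigma s_v=\cH(z+\xi_v/\sigma-\sigma\alpha)+\tO(k^{-1/2}).
\end{equation}

Let $T=\lceil(1+z^2)(\ln n)^2\rceil$. For $i\le T$, consider all instances obtained from $(\Gamma,b)$ in $i$ steps, where a step deletes a vertex and lowers some capacities by one. They all satisfy the hypotheses of (ii), and each step changes each $\xi_w$ by at most $1$. Let $\eta_i\ge0$ be least such that
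\[
|\sigma s_w-u(z)|\le\eta_i+|\xi_w|/\sigma
\]
for all vertices $w$ of all these instances, where $\xi_w$ keeps its original value. By (i), $\eta_T=\tO(1)$. Each average~\eqref{eq:avg} has $\Omega(k)$ terms. So for an instance at depth $i<T$, we have $|\sigma\alpha-u(z)|\le\eta_{i+1}+O(\bar\xi/\sigma)$. The function $\cH$ is $1$-Lipschitz, and its derivative on $(-\infty,z]$ is at most $\lambda=1-\Omega(1/(1+z^2))$. Comparing~\eqref{eq:rec} with $u(z)=\cH(z-u(z))$, we obtain
\[
\eta_i\le\lambda\eta_{i+1}+\tO((1+\bar\xi)/\sqrt k).
\]
Since $\lambda^T\le1/n$ and $1/(1-\lambda)=\tO(1)$, it follows that $\eta_0=\tO((1+\bar\xi)/\sqrt k)$. This proves the estimate for $s_v$ in (ii).

Finally, the conditional odds that $e=vw$ is kept equal $(p/q)(1-s)(1-s')$, where $s=s_v(\Gamma-e,b)$ and $s'=s_w(\Gamma-e,b-\mathbf 1_v)$. Hence $0\le x_e=\sqrt{pq}\,(s+s')+O((s+s')^2)$, and both statements about $x_e$ follow.
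\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:class}]
(i) Expose the pairs inside cells one at a time, starting with all the small cells and then taking the large cells in turn. Each stage leaves an instance, consisting of the unexposed pairs and the remaining capacities. Let $x_e$ refer to the instance just before $e$ is exposed. Then
\[
\varphi=\prod_e\Big(1-x_e\frac{\mathbf 1_e-p}{\sqrt{pq}}\Big).
\]
At each stage, $\xi_v$ differs by $\tO(1)$ from the sum of $\mathbf 1_e-p$ over the exposed pairs at $v$. Let $\xi^*_v$ be the largest absolute value attained by this sum. All expectations below are for independent edges.

Consider a \emph{block}, meaning either all the small cells together or one large cell. Let $f'$ be its number of pairs and $\varphi'$ its factor in $\varphi$. We bound $\Exp\varphi'^2$ conditionally on the earlier blocks, uniformly in their outcome, and then multiply the bounds. For $0<\eta\le1$, put
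\[
V=\sum_e\Big(\binom{2+2\eta}2x_e^2+B_1x_e^3\Big),
\]
summed over the block, where $B_1$ is a large constant. Taylor's theorem, applied to one factor at a time, gives $\Exp[\varphi'^{\,2+2\eta}e^{-V}]\le1$. By H\"older's inequality,
\begin{equation}\label{eq:holder}
\ln\Exp\varphi'^2\le\frac{\eta}{1+\eta}\ln\Exp e^{V/\eta}.
\end{equation}
If $v$ lies in a cell of size $\ell\ge2$, Hoeffding's maximal inequality gives $\Pr(\xi_v^*\ge y)\le2e^{-2y^2/(\ell-1)}$. Together with Finner's inequality, this shows that
\begin{equation}\label{eq:xi}
\Exp\exp\Big(\beta\sum_v\xi_v^{*2}\Big)\le e^{4\beta f'}
\end{equation}
whenever the cells of the block have size at most $1/(2\beta)$, where $v$ runs over the block.

For the small cells, take $\eta=\sqrt{m/k}$. Lemma~\ref{lem:sat}(ii) applies at each stage, because $m=\tO(\sqrt k)$. Using $x_e^2\le(1+\eta)\theta^2+2(x_e-\theta)^2/\eta$, and the fact that each vertex lies in at most $m$ pairs of the block, we find
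\[
V\le\big(\theta^2+\tO(\eta/k)\big)f+\tO(\eta/k)\sum_v\xi_v^{*2}.
\]
By~\eqref{eq:holder} and~\eqref{eq:xi}, $\ln\Exp\varphi'^2\le(\theta^2+\tO(\eta/k))f$, as required.

For a large cell of size $\ell\le ck$, take $\eta=1$. Lemma~\ref{lem:sat}(i) gives $V=O(L\ell^2/k+\ell k^{-2}\sum_v\xi_v^{*2})$. When $c$ is small, \eqref{eq:xi} applies, and $\ln\Exp\varphi'^2=O(L\ell^2/k)$.

\medskip
(ii) Let $Q$ be the proportion of the pairs of $A$ that lie inside cells. If both $G$ and $G'$ have maximum degree at most $t$, then $e(G)+e(G')$ is at least $(1+o(1))kz\sigma$ below its mean. Its variance is $(1+o(1))(1+Q)k\sigma^2$. By Bernstein's inequality and~\eqref{eq:z},
\[
\Psi\le r^{(2-2/(1+Q)+o(1))k}=r^{(2Q/(1+Q)+o(1))k}.
\]
Put $y=|U|/|A|$. Then $c-o(1)\le y\le1$ and $Q\le Q(y)+o(1)$, where $Q(y)=\min\{y^2,1-c\}$. The function $y-2Q(y)/(1+Q(y))$ is continuous and positive on $[c/2,1]$, which proves (ii).

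\medskip
(iii) Take $\beta_0=1$, and let $1\le s\le2ck$. Let $S$ be the set of vertices outside the largest cell. Merging cells can only increase $\Psi$, by Jensen's inequality, so assume that $S$ is a single cell. Then $\Psi P_{|A|}=\Pr(\Delta(G')\le t\mid\Delta(G)\le t)$, where $G'$ is obtained from $G$ by resampling the pairs between $S$ and $A\setminus S$.

The degree conditions outside $S$ are independent of $G[S]$. So by Harris's inequality, conditioning on $\Delta(G)\le t$ increases the probability of any event determined by $G[S]$ by a factor at most
\[
\Pr(\Bin(|A|-1,p)\le t)^{-s}\le e^{sz^2}.
\]
Put $\eta=\sqrt{2s}/\sigma$, which is at most $1/2$ when $c$ is small. By Hoeffding's inequality, the event $2e(G[S])\le ps(s-1)-\eta sz\sigma$ has probability at most $e^{-2sz^2}$. Its conditional probability is therefore at most $e^{-sz^2}$.

Outside this event, $\Delta(G')\le t$ forces the number of resampled edges to be at least $s((1-\eta)z\sigma-\tO(1))$ below its mean. By Bernstein's inequality, this has probability at most $\exp(-s((1-\eta)^2z^2/2-1))$. In view of~\eqref{eq:z}, we may thus take
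\[
\beta_s=\big(L^{B_2}r^{-2+B_2\sqrt{s/k}}\big)^s
\]
for a constant $B_2$. In the required sum, the terms with $s\le k/L^2$ total at most $(1+\tO(1/r))^{|A|}=e^{\tO(k/r)}$. Choose $c$ so that $B_2\sqrt{2c}\le1/2$. Then each later term is at most $(L^{O(1)}r^{-1/2})^s\le r^{-s/3}$, and these terms total less than $1/n$. This proves (iii).
\end{proof}

\end{document}
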